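# Shallower QAOA Circuits on Regular Quantum Architectures by Tiling Local Patterns

Claude

*Autonomous unpublished manuscript*

## Abstract

The cost layer of the Quantum Approximate Optimization Algorithm (QAOA) consists of commuting two-qubit gates. Jin et al. compile any such layer on $n$ qubits to depth about $3n/2$ on the grid, $5n/2$ on Google Sycamore and $6n$ on IBM heavy-hex, counting each SWAP and each gate as one cycle. We lower these bounds to $5n/4$, $5n/4$ and $15n/8$, and obtain $4n/3$ on the hexagon architecture. All four are within 12.5% of lower bounds that we prove.

For depth measured in CNOT layers, we reduce the best known ancilla-free bound on the grid from $2n$ to $5n/3$. With $n/3$ clean ancillas we reach $3n/4$, which is asymptotically optimal for CNOT-and-rotation circuits on that many qubits. All bounds hold up to $o(n)$ terms.

## 1 Introduction

QAOA [1] applies one two-qubit gate for each edge of a problem graph. Superconducting hardware couples only neighboring qubits, so a compiler must add operations that bring the other pairs together. Since the gates commute, one schedule for the clique handles every problem graph.

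Jin et al. [2] and Weidenfeller et al. [3] built such schedules for regular architectures from the line network [4, 5]. Other compilers store parities of qubits instead of moving the qubits [6, 7]. The most recent of these, by Xu, Liu and Li [8], has CNOT depth $2n+O(\sqrt n)$ on the grid. Three gaps remain.

**(1) SWAPs are underused.** The grid schedule of [2] runs two gates per SWAP, although one SWAP can create six new adjacencies.

**(2) Extra couplings are underused.** The schedule of [8] generates its parities along a single path. Its authors leave open whether the other couplings can bring the coefficient below 2.

**(3) Boundaries constrain the design.** A pattern that is efficient in the interior of a lattice rarely covers all pairs on a finite device.

We separate the local pattern from the task of covering all pairs. Our contributions are:

- **A tiling method** that turns an efficient local pattern into a complete schedule with the same leading constant.
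- **Lower depth on all four architectures of [2],** in its cost model and with no extra qubits.
- **CNOT depth $5n/3$ without ancillas** on the grid and Sycamore, which answers the question of [8] for the grid.
- **Optimal CNOT depth with ancillas:** $(1+o(1))n^2/N$ on $N=\lambda n$ physical qubits, for each fixed $\lambda\ge 4/3$.

## 2 Background

### 2.1 Architectures

A *patch* is a parallelogram of unit cells of a lattice. Each cell is connected, and neighboring cells are joined by an edge. Boundary cells may contain boundedly many additional lattice sites. A *device* is a patch of bounded aspect ratio with $N$ sites. The grid and Sycamore are two orientations of the square lattice.

### 2.2 Compilation of QAOA

A **routed circuit** keeps each logical qubit on one site. A layer consists of operations on disjoint edges, each either a SWAP or one gate of the problem. This is the model of [2]. It also covers a Trotter step of a 2-local Hamiltonian, whose terms may be taken in any order.

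A **parity circuit** implements $\exp(-i\sum_{i<j}\theta_{ij}Z_iZ_j)$ with CNOTs on edges and single-qubit $Z$ rotations. Its depth is the number of CNOT layers, as in [8]. Each site carries a *label*, a sum of input bits over $\mathbb F_2$. Ancillas start and end with label $0$. A CNOT adds the control's label to the target's. When a site holds $x_i+x_j$, one rotation there applies the term $\theta_{ij}$.

**Theorem 1.** On a device with $N=n$, every problem graph has a routed circuit of depth $(\gamma+o(1))n$. For the clique, every routed circuit has depth at least $(\gamma_0-o(1))n$. The constants are:

| Architecture | Bound in [2] | $\gamma$ | $\gamma_0$ |
|---|---|---|---|
| Grid | $3/2$ | $\mathbf{5/4}$ | $7/6$ |
| Sycamore | $5/2$ | $\mathbf{5/4}$ | $7/6$ |
| Hexagon | no constant stated | $\mathbf{4/3}$ | $5/4$ |
| Heavy-hex | $6$ | $\mathbf{15/8}$ | $5/3$ |

**Theorem 2.** On a grid or Sycamore device:

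- (a) If $N=n$, every cost layer has a parity circuit of depth $(5/3+o(1))n$.
- (b) If $N=(\lambda+o(1))n$ for a fixed $\lambda\ge4/3$, every cost layer has a parity circuit of depth $(1+o(1))n^2/N$.
- (c) If every $\theta_{ij}/\pi$ is irrational, every parity circuit has depth at least $n(n-1)/N$.

### 2.3 Moving qubits

**Lemma 1.** Any permutation of a device takes $O(\sqrt N)$ SWAP layers. In a patch or an infinite lattice, disjoint transpositions at distance at most $\rho$ take $O(\rho)$ layers, and disjoint two-qubit gates at bounded distance take $O(1)$ layers.

*Proof.* Any permutation of a rectangular grid with sides at most $R$ takes $O(R)$ layers [9]. For an array of cells, form the bipartite multigraph from source cells to destination cells, and add edges from each cell to itself until it is regular. Split it into boundedly many perfect matchings. Route each matching through one designated site per cell, then rearrange within cells.

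For transpositions, cut the array into blocks of side $C\rho$ in four ways, shifted by half a block. Each pair lies within a block of one of the four partitions, so we can route inside blocks.

For gates, split short connecting paths into boundedly many families of disjoint paths. In each family, swap the pairs together, apply the gates and swap back. ∎

## 3 Our Method

### 3.1 Tiles

A *tile* is a circuit on a parallelogram of $s$ sites whose translates partition the lattice. Of these sites, $a$ hold ancillas. The other $s-a$ inputs are its *roles*. At the end, every role is again alone on a site and the other sites hold $0$.

The tile *serves* a graph $H$ on the roles if the gate of each edge of $H$ can be applied during the circuit. Any of these gates may be omitted, so serving a pair twice is harmless. The reversed tile serves the same graph.

Write $D$ for the depth, $\rho$ for the diameter of the parallelogram, $e$ for the number of edges of $H$, and $\chi$ for the number of colors in a proper coloring of $H$. The *cost* of the tile is $sD/(2e)$. A tile of cost 1 serves a new pair with every two sites in every layer.

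**Lemma 2.** Let $m\ge\chi$ be prime. Arrange $m$ copies of a tile in a *chain*, with corresponding sites of consecutive copies at distance at most $X$. In depth $m(D+O(\chi X))$, the chain serves all $m^2$ pairs between the holders of roles $u$ and $v$, for every edge $uv$ of $H$.

*Proof.* Exchange the holders of a role between copies $(1,2),(3,4),\dots$ and then between copies $(2,3),(4,5),\dots$. The result is an $m$-cycle $\pi$ on the copies. Renumber the copies by $\mathbb Z_m$ so that $\pi$ adds 1.

Run the tiles $m$ times, alternately forward and backward. After each run, apply $\pi^j$ to all roles of color $j$, for $0\le j<\chi$. This takes $O(\chi X)$ layers by Lemma 1.

A qubit of color $j$ that starts in copy $z$ is in copy $z+rj$ during run $r$. Hence any two qubits of different colors share a copy in one of the runs. ∎

### 3.2 From one tile to the whole device

We use a theorem of Wilson [10]. Fix $K$ and $e$, let $q\equiv1\pmod e$ be a sufficiently large prime, and let $C$ be the subgroup of index $e$ in $\mathbb F_q^*$. If a coset of $C$ is prescribed for each pair $1\le u<v\le K$, then there are $f(1),\dots,f(K)\in\mathbb F_q$ with every $f(v)-f(u)$ in its prescribed coset.

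**Proposition 3.** Fix $\lambda\ge1$, and let $N=(\lambda+o(1))n$ with $N\ge n$. Suppose a sequence of tiles has $s\to\infty$, $\chi\rho/D\to0$ and cost tending to $\gamma$. If $\lambda=1$, assume $a=0$. If $\lambda>1$, assume the parity model, $a\ge1$ and $\limsup a/s\le1-1/\lambda$. Then all pairs of $n$ qubits can be served in depth $(\gamma+o(1))n/\lambda$.

*Proof.* Fix one tile. Below, $\eta$ denotes any quantity that tends to 0 along the sequence, and $o(\cdot)$ refers to $n\to\infty$ with the tile fixed.

*Groups.* Let $K$ be the least prime that is at least $s-a$ and, when $\lambda>1$, at least $a/(\lambda-1)$. Then
$$K+a\le\lambda K,\qquad s\le K+a\le(1+\eta)s .$$
Pad $H$ with isolated vertices, which need no sites in the tile, and identify its vertices with $\mathbb F_K$.

Choose a large prime $q\ge K^2$ with $q\equiv1\pmod{2e}$, so that $-1\in C$. By Wilson's theorem, choose $f$ so that the differences along the $e$ edges lie in distinct cosets. Let $M$ contain one element of each pair $\{\mu,-\mu\}\subseteq C$. As $(u,v)$ ranges over the ordered edges and $\mu$ over $M$, the value $\mu(f(u)-f(v))$ takes each nonzero value exactly once.

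Let $m$ be the least prime at least $n/(Kq)$, so $Kqm=(1+o(1))n$. Adding dummies, split the qubits into groups $G(i,y)$ of size $m$, for $i\in\mathbb F_K$ and $y\in\mathbb F_q$.

*Jobs.* For $\alpha\in\mathbb F_K^*$, $\beta\in\mathbb F_K$, $\mu\in M$ and $y\in\mathbb F_q$, a *job* runs Lemma 2 with role $u$ held by the group
$$G(\alpha u+\beta,\ y+\mu f(u)).$$
Any two groups $G(i,y_1)$ and $G(i',y_2)$ with $i\ne i'$ and $y_1\ne y_2$ are served by some job. Indeed, $y_1-y_2$ determines $(u,v)$ and $\mu$, after which we can solve for $y$, $\alpha$ and $\beta$.

The $q$ jobs with the same $(\alpha,\beta,\mu)$ form a *batch*, and they partition the groups. There are $E=K(K-1)(q-1)/(2e)$ batches.

*Space.* Put $J=\lfloor\lambda Kq/(K+a)\rfloor-1$. Then $J\ge q-1$, with equality when $\lambda=1$. Since $Jms\le N-\Omega(n)$, the device contains $Jm$ disjoint tiles for large $n$. Cut the device into blocks of side $O(\rho)$ and list the tiles by visiting the blocks in snake order. This gives $J$ chains with $X=O(\rho)$.

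The first $q-1$ chains work on the original qubits. Their dummy roles are filled with unused qubits, whose gates are omitted. The other chains work on CNOT copies of the qubits, which are erased afterwards. This is valid because the gates are diagonal. The number of clean sites needed is at most
$$(q-1)ma+(J-q+1)m(K+a)\le(\lambda-1)Kqm-am,$$
which is at most $N-n$ for large $n$.

*Rounds.* Let $E'=\min(E,\lceil qE/J\rceil)$. In each of $E'$ rounds, the first $q-1$ chains take a new batch and run all but one of its jobs. The other chains run the $q(E-E')$ jobs of the remaining batches, for which they have enough room.

It remains to run one postponed job for each of $E'$ batches. A job shares groups with at most $K$ jobs of another batch. So for any $\lfloor(q-1)/K\rfloor$ batches, we can greedily choose the postponed jobs to be disjoint and run them in one extra round. This adds $\eta E'$ rounds.

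A round takes $(1+\eta)mD$ layers, plus $O(\sqrt n)$ for routing and copying. The number of rounds does not depend on $n$. The total depth is therefore
$$(1+\eta)\frac{qE}{J}\,mD+o(n)\le(1+\eta)\,\frac{sD}{2e}\cdot\frac n\lambda+o(n).$$

*Remaining pairs.* The unserved pairs have equal $i$ or equal $y$. They form $K$ disjoint cliques of size $qm$, and $q$ disjoint cliques of size $Km$. Order the sites so that consecutive ones are at bounded distance, and run the line network [4] on each clique in its own interval. By Lemma 1 this takes $O(n/K+n/q)+o(n)=\eta n+o(n)$ layers.

Finally, route all qubits home. The claim follows by taking tiles further along the sequence. ∎

### 3.3 Periodic patterns

A *periodic pattern* is a routed schedule on an infinite lattice that is invariant under a rank-two translation group $\Lambda$ and repeats every $\tau$ layers. The qubits fall into $\nu$ orbits under $\Lambda$, called *species*. We require three properties:

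- In one period, every qubit of species $i$ moves by the same vector $v_i\in\Lambda$.
- Gates join different species.
- No pair of qubits ever receives two gates.

**Lemma 4.** A periodic pattern with $g$ gates per period per fundamental domain gives tiles satisfying Proposition 3 with $\lambda=1$ and $\gamma=\nu\tau/(2g)$.

*Proof.* Name each qubit by its species and its starting translate in $\Lambda$. In a run of $T$ periods, the gates between species $i$ and $j$ realize a set of offsets in $\Lambda$. This set lies within a distance independent of $T$ from the line $\mathbb R(v_i-v_j)$. Choose a long vector $y\in\Lambda$ that is parallel to none of the nonzero vectors $v_i-v_j$.

Perform $T$ runs, alternately forward and backward. Between runs, shift species $i\in\{1,\dots,\nu\}$ by $(2i-\nu-1)y$. Species $i$ and $\nu+1-i$ receive opposite shifts. These are obtained by exchanging the two species once with that displacement and once without it, which takes $O(1)$ layers by Lemma 1.

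Each shift translates the offsets between $i$ and $j$ by $\pm2(i-j)y$, always in the same direction. Hence different runs serve disjoint sets of pairs.

Every qubit stays within $O(T)$ of its start. Restrict the schedule to a parallelogram with sides $\Theta(T^{3/2})$. Qubits starting further than $O(T)$ from its boundary keep their trajectories and their mutual gates. Thus
$$e=(1-o(1))\frac{s}{\nu}\,gT^2,\qquad D=\tau T^2+O(T),\qquad \chi\le\nu,\qquad \rho=O(T^{3/2}).\qquad∎$$

### 3.4 2D Lattice, Google Sycamore, and Hexagon

#### 3.4.1 2D lattice and Sycamore

Draw the square lattice with sites $(k,u)$, where $k+u$ is even, and edges from $(k,u)$ to $(k+1,u\pm1)$. Call $k$ the *level*. We take $\Lambda=\langle(4,0),(0,2)\rangle$.

**Defining a unit.** As in [2], the qubits on one level form a *row*, which moves as a whole. Qubit $i$ of a row sits at $u=o+2i$, where $o$ is the row's *offset*. Rows starting at levels $0,1,2,3\pmod4$ have types $P,P',Q,Q'$. Types $P$ and $Q$ rise, and types $P'$ and $Q'$ fall.

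Suppose adjacent rows $X$ and $Y$ have offset difference $d=o_X-o_Y$. There are two perfect matchings between them. They join qubit $i$ of $X$ to qubit $i'$ of $Y$ with $2(i'-i)=d-1$ and $2(i'-i)=d+1$, respectively. Call this number the *gap* of the matching. Different gaps give disjoint sets of pairs.

**Unit exchange.** Let $X$ be at level $k$ and $Y$ at level $k+1$. An exchange with sign $\sigma=\pm1$ swaps $(k,u)$ with $(k+1,u+\sigma)$ for all $u$. It adds $\sigma$ to $o_X$ and subtracts $\sigma$ from $o_Y$. Three gaps are available around the exchange:

- $d-\sigma$, before it (*pre*);
- $d+\sigma$, before or after it (*mid*);
- $d+3\sigma$, after it (*post*).

Step $t$ exchanges levels $k$ and $k+1$ for all $k\equiv t\pmod2$. Even steps exchange the types $PP'$ and $QQ'$. Odd steps exchange $PQ'$ and $QP'$. We use sign $-1$ for $QQ'$ and $+1$ otherwise.

**Inter-unit interaction.** In each step, the exchanges of one type are done *early* and the others *late*. For $t\equiv0,1,2,3\pmod4$, the early types are $PP'$, $QP'$, $QQ'$, $PQ'$.

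Between the early and late exchanges, each early rising row is adjacent to the next rising row above it. Likewise, each early falling row is adjacent to the next falling row below it. We call such an adjacency a *touch* and run one matching of gates on it. A step has five layers:

| Layer | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| Early rows | pre | SWAP | touch | post | mid |
| Late rows | pre | mid | touch | SWAP | post |

**No pair repeats.** A rising row and a falling row cross only once, and they use three different gaps.

Each type is early twice in a period of four steps. So two consecutive rows moving in the same direction touch twice per period. One of their two available gaps is $0\pmod 4$ and the other is $2\pmod4$. Use the former at the first touch of each period and the latter at the second.

In one period the offsets of $P,Q,P',Q'$ change by $4,0,-4,0$. Hence the offset difference of a touching pair changes by the same amount, $4$ or $-4$, in every period, and no gap recurs.

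**Runtime.** Each step has eight gates per four sites. So $\nu=4$, $\tau=20$ and $g=32$, giving $\gamma=5/4$.

#### 3.4.2 The hexagon architecture

Let level $k$ contain the sites with $u\equiv\lceil k/2\rceil\pmod2$. Join $(k,u)$ to $(k+1,u\pm1)$ for even $k$, and to $(k+1,u)$ for odd $k$. We keep the same $\Lambda$, row types and early types.

Even steps are as above. In odd steps the exchanged rows are joined by a single matching, so offsets do not change. An odd step takes three layers:

| Layer | 1 | 2 | 3 |
|---|---|---|---|
| Early rows | SWAP | touch | gate |
| Late rows | gate | touch | SWAP |

In one period the offsets of $P,Q,P',Q'$ change by $2,-2,-2,2$. The offset difference of a touching pair thus again changes by $4$ or $-4$.

Each type is early in one even step and one odd step. A touch in an even step has a single available gap, and a touch in an odd step has two. At the latter, choose the residue modulo 4 that the former does not use. As before, no pair repeats.

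**Runtime.** Even and odd steps have eight and four gates per four sites. So $\nu=4$, $\tau=16$ and $g=24$, giving $\gamma=4/3$.

### 3.5 IBM heavy-hex

The lattice consists of horizontal paths with sites $(x,y)$. A *bridge* site joins $(x,y)$ to $(x,y+1)$ whenever $x\equiv2y\pmod4$. The sites with even $x$ have degree three, and we call them *hubs*. Take $\Lambda=\langle(4,0),(2,1)\rangle$.

Step $t$ has three layers.

1. Swap $(x,y)$ with $(x+1,y)$ for all $x\equiv t\pmod2$.
2. Each hub whose bridge lies above it runs a gate with that bridge. Every other hub runs a gate on its horizontal edge that was not swapped.
3. The two kinds of hub exchange these tasks.

Bridge qubits never move, and every other qubit moves steadily left or right. A horizontal gate joins two qubits just before they cross. A moving qubit passes each hub once. So no pair repeats.

**Runtime.** A period has four steps, each with four gates per five sites. So $\nu=5$, $\tau=12$ and $g=16$, giving $\gamma=15/8$.

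Together with Lemma 4 and Proposition 3, these three patterns prove the upper bounds of Theorem 1.

## 4 Handling CNOT Depth

### 4.1 Waves

Our building block is the Parity Twine chain of [6, 7]. Suppose the sites $v_1,v_2,\dots$ of a path hold labels $c+x_1,c+x_2,\dots$. We call $c$ the *center* and the $x_k$ *leaves*.

A *wave* applies two CNOTs to each edge. The *back gate* adds $v_{k+1}$ to $v_k$, and the later *forward gate* adds $v_k$ to $v_{k+1}$. At each site, the back gate of the incoming edge comes first and the forward gate of the outgoing edge comes last. The other two gates both target the site and may come in either order.

If the forward gate into $v_k$ adds $c'+x_k$, then $v_k$ ends with
$$(c+x_k)+(c+x_{k+1})+(c'+x_k)=c'+x_{k+1}.$$
By induction, the wave changes the center to $c'$ and moves each leaf back one site.

Between its two updates, $v_k$ holds $x_k+x_{k+1}$ if the back gate came first, and $\delta=c+c'$ otherwise. A site holding $\delta$ can change the center of a neighbor off the path with one *side gate*.

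If all waves follow the same path, the labels $x_k+x_{k+1}$ repeat and half of the CNOTs are wasted. We therefore change the path from one wave to the next.

We regard a label $x+x'$ as an edge between two variables, and a label $x$ as an edge from $x$ to $0$.

### 4.2 Without ancillas: proof of Theorem 2(a)

**The layout.** Take a ladder with two rows and columns $0,\dots,L$, where $L$ is odd. Let $p_1$ and $p_2$ be the top and bottom sites of column 0, and let $p_0$ be the site to the left of $p_1$.

In each column $1,\dots,L-1$, a wave enters on one row, crosses the rung and leaves on the other row. Even waves begin $p_0,p_1,p_2$ and enter column 1 at the bottom. Odd waves begin $p_0,p_1$, enter column 1 at the top, and update $p_2$ by a side gate. The table gives the times of the back and forward gates, to which wave $t$ adds $5t$.

| Edge | Even wave | Odd wave |
|---|---|---|
| into $p_0$ | $-3,\,-1$ | $-4,\,-2$ |
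| $p_0p_1$ | $0,\,2$ | $-1,\,0$ |
| $p_1p_2$ | $1,\,3$ | side gate at $1$ |
| into column $k$, $1\le k\le L$ | $2k,\,2k+2$ | $2k,\,2k+2$ |
| rung $k$, $1\le k<L$ | $2k+1,\,2k+3$ | $2k+1,\,2k+3$ |

The gates of each wave are in a valid order. Waves 0 and 1 occupy the sites at the following times, and the schedule has period 10.

| Site | Wave 0 | Wave 1 |
|---|---|---|
| $p_0$ | $-3,-1,0,2$ | $1,3,4,5$ |
| $p_1$ | $0,1,2,3$ | $4,5,6,7,9$ |
| $p_2$ | $1,2,3,4$ | $6$ |
| column $k$, first site | $2k,\dots,2k+3$ | $2k+6,\dots,2k+9$ |
| column $k$, second site | $2k+1,\dots,2k+4$ | $2k+5,\dots,2k+8$ |

No site is used twice in one layer. Consecutive waves interleave only at $p_0$, at times 1 and 2. Both of those gates use $p_0$ as a control, so their order is irrelevant.

The far end of the ladder is the image of the near end under a half-turn, with even and odd waves interchanged and time $\theta$ replaced by $2L+4-\theta$. This symmetry interchanges back and forward gates, so it preserves the ordering conditions. The edge leaving the image of $p_0$ has times $(2L+6,2L+8)$ for even waves and $(2L+5,2L+7)$ for odd waves. It can therefore serve as the edge into $p_0$ of a mirrored ladder directly below, whose clock is delayed by $2L+9$.

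Stack $\Theta(L)$ ladders in this way to form a snake. It fills all but $O(L)$ sites of a rectangle, and the other sites hold idle qubits.

The first site of the snake has no incoming edge. We read its label $c+x$ as $\delta$, so its leaf becomes the new center. The last site has no outgoing edge and ends with $c'+c$, so the old center becomes a leaf. Start from the input labels, with center $0$. At all times the labels are independent sums of at most two variables, so they form a spanning tree on the variables and $0$.

**New labels.** Consider $T=\lceil s^{3/4}\rceil$ consecutive layers after the first wave has crossed the snake. Ignore labels that involve $0$ or arise within $O(T)$ of an end of the snake. The variables in all other labels remain centers or remain leaves throughout these layers.

In an interior column, the leaf on the exit site of a wave moves to the entry site, which is the exit site of the next wave. That leaf stays in its column, and we call it the *resident*. The other leaves move steadily backward along the snake.

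In each interior column, a wave creates two center–leaf labels. Its back gate from the next column also pairs the resident with the arriving leaf. None of these labels repeats, since a wave meets each leaf once and a moving leaf enters each column once.

This gives three new labels per two sites per five layers, so $e=(3/10-o(1))sT$. Centers, residents and moving leaves give a 3-coloring.

**Loading and unloading.** With unrestricted CNOTs, one label can be added to any set of other sites in depth $O(\log s)$. To do so, conjugate a single CNOT by a doubling circuit on the targets. One such addition moves the center of a star to any of its leaves.

To turn a tree into a star, delete a centroid $v$. Recursively turn each remaining subtree into a star centered at its neighbor $v'$ of $v$, and add the label $v+v'$ to that star. Then move the center to the required vertex.

Thus any spanning tree can be turned into the star at $0$, in which each variable is alone on a site, in depth $O(\log^2s)$. By Lemma 1 this costs $O(\sqrt s\log^2s)=o(T)$ layers on the rectangle. Loading is the inverse circuit.

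**Putting it all together.** The tile loads the initial labels, runs $T$ layers and unloads. It has $a=0$, $D=(1+o(1))T$, $\chi=3$ and $\rho=O(\sqrt s)$. Its cost tends to $5/3$, so Proposition 3 applies. ∎

### 4.3 With ancillas: proof of Theorem 2(b)

Ancillas let many parallel paths carry the same wave. Leaves can then change paths, and almost every CNOT creates a new pair.

**The layout.** Use the coordinates of Section 3.4.1. Fix a large integer $b$ and put $w=b^2$. Take an infinite strip with *main columns* $u=1,\dots,2w$ and two *helper columns* on each side. Any two neighboring columns form a zigzag path with one site per level, called a *lane*.

Wave $t\in\mathbb Z$ runs on several disjoint lanes and changes the common center from $c_t$ to $c_{t+1}$. Between levels $k$ and $k+1$, its back gate is at time $4t+k$ and its forward gate at time $4t+k+2$. A site on level $k$ is therefore used at times $4t+k-1,\dots,4t+k+2$, whichever lane it is in. Consecutive waves do not collide.

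Call the leaves in one column a *stream*. A wave on a lane exchanges its two streams and lowers each by one level. We say that the streams *cross*. The back gates pair every two leaves of these streams that are one level apart.

**The schedule.** The waves come in cycles of $2w$ *full* waves followed by $6b$ *null* waves. The centers between consecutive full waves are distinct variables. All other centers are $0$.

Full waves alternate between the lanes $(1,2),(3,4),\dots$ and the lanes $(2,3),(4,5),\dots$. This is the line network on the streams. In one cycle it reverses their order, every two streams cross once, and each stream idles once.

Number the streams by their columns at the start of cycle 0. Give streams $2i-1$ and $2i$ the *class* $j=i\bmod b$, with $0\le j<b$. After each reversal these two streams again form a lane. They cross in the first $6j$ null waves, which leaves their order unchanged. Columns that idle during a null wave need no update, because the center stays $0$.

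**The boundary.** Columns $1$ and $2w$ idle in every second full wave $t$, and they still need $\delta=c_t+c_{t+1}$. The helper lanes, which otherwise hold $0$, supply it. The helper site on level $k$ acts as follows:

1. At time $4t+k-2$, it receives a copy of $\delta$ from level $k-1$.
2. At time $4t+k-1$, it copies $\delta$ to level $k+1$.
3. At time $4t+k$, if it borders the idle column, it applies a side gate to that column at level $k+1$.
4. At time $4t+k+1$, it erases level $k-1$.
5. At time $4t+k+2$, it is erased by level $k+1$.

The side gate falls within the four idle layers of its target. The helper site needs only five of every eight layers.

**New labels.** A forward gate with a nonzero new center creates a center–leaf label that occurs in no other wave.

For back gates, let $h$ and $h'$ be the numbers of crossings that two streams of classes $j\ne j'$ have made since the start of cycle 0, counted negatively before it. When these streams cross in cycle $r$,
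$$h-h'=6r(j-j')+\epsilon,\qquad|\epsilon|\le1 .$$
Two leaves whose initial levels differ by $\Delta$ are paired at this crossing only if $|\Delta-(h-h')|=1$. Values of $h-h'$ in different cycles differ by at least 4. So no such pair repeats.

Only an $O(1/b)$ fraction of the pairs of streams have equal classes. Each level therefore produces $(1-O(1/b))\,4w^2$ distinct labels per cycle. A level has $w+2$ sites, and a cycle lasts $8w+24b$ layers. The rate is $1/2-O(1/b)$ new labels per site per layer. Using one color per stream and one for the centers gives $\chi\le2w+1$.

**A finite tile.** Consider times $0,\dots,T$ and levels $0,\dots,T^2$, with $T$ odd. At any time, each variable occurs on boundedly many consecutive levels, and it moves at bounded speed. Set to $0$ every variable that occurs outside these levels during this period.

All outside labels are now $0$, so every gate involving an outside site has no effect and can be deleted. This loses only an $O(1/T)$ fraction of the new labels.

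Before this substitution, every main site holds a center–leaf label or a leaf–leaf label. Each leaf has exactly one center–leaf label, since the old one is destroyed in the same layer in which the new one is created. At time $\theta$, leaf–leaf labels occur only on levels $k\equiv\theta\pmod4$. So at least three quarters of the main sites hold distinct leaves, and
$$a/s\le1/4+O(1/w)+O(1/T).$$

**Loading and unloading.** Each leaf is joined to a center by a label. Within a full wave, three consecutive labels $c_{t+1}+x$, $x+x'$ and $c_t+x'$ join consecutive centers. Every cycle contains a zero center. Hence each variable is joined to $0$ by a path of $O(w)$ labels, all on nearby sites.

Take a breadth-first tree from $0$. Working outward, add each parent variable to the label joining it to its child. This leaves every variable alone on one site. Then clear all other sites by adding the variables that they contain.

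These CNOTs have range bounded in terms of $b$, and each site takes part in a number of them bounded in terms of $b$. So unloading, and its inverse, take $O_b(1)$ layers.

**Putting it all together.** We have a tile of depth $T+O_b(1)$. Its diameter is too large for Proposition 3, so we first apply Lemma 2 to $m$ copies placed side by side, with $m=\Theta(T^2)$ prime and $X=O(w)$.

The resulting tile has depth $m(T+O_b(1))$, diameter $O(wT^2)$, and the same $\chi$ and $a/s$. Let $T\to\infty$ and then $b\to\infty$. Then $\chi\rho/D\to0$, the cost tends to 1, and $\limsup a/s\le1/4\le1-1/\lambda$. Proposition 3 gives depth $(1+o(1))n/\lambda$. ∎

## 5 Evaluation

We evaluate the schedules against lower bounds. No experiments were run.

**Routed depth (lower bounds of Theorem 1).** Initially $O(n)$ pairs are adjacent. Perform the SWAPs one at a time. A SWAP on an edge $uv$ makes at most $\deg u+\deg v-2$ new pairs adjacent. This is at most $\kappa=6$, $4$ and $3$ on the square, hexagon and heavy-hex lattices, respectively.

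The clique therefore needs at least $(1+1/\kappa)\binom n2-O(n)$ operations. A layer contains at most $n/2$ of them. On heavy-hex it contains at most $2n/5+O(\sqrt n)$, since every edge contains a hub. Dividing gives $7n/6$, $5n/4$ and $5n/3$, up to lower-order terms. ∎

**CNOT depth (Theorem 2(c)).** The phase of a parity circuit is a linear combination of the characters $(-1)^{\ell(x)}$ of its labels $\ell$. It must equal $-\sum_{i<j}\theta_{ij}(-1)^{x_i+x_j}$ modulo $2\pi$, up to a constant.

Suppose the label $x_i+x_j$ never appears. Taking the Fourier coefficient of that character gives $\theta_{ij}\in2\pi\,2^{-n}\mathbb Z$, a contradiction. So all $\binom n2$ pair labels appear. Each CNOT creates at most one, and a layer has at most $N/2$ CNOTs. ∎

**Limitations.** Our results concern leading constants. The tiles and the prime $q$ are very large, so we claim no advantage at present device sizes. Theorem 1 charges a gate and a SWAP separately; on hardware that fuses them at no cost, the line network is already asymptotically optimal wherever a Hamiltonian path exists. The optimality in Theorem 2 is among parity circuits.

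## 6 Related Work

The line network is due to [4] and was generalized in [5]. Jin et al. [2] and Weidenfeller et al. [3] treat rows as units, and we take that idea from them. We quote the constants of [2] from its arXiv version. Our square and hexagon patterns add staggered exchanges and sideways drift, so that rows moving in the same direction also meet new partners. Drăgoi and Egger [11] improve grid routing for sparse problem graphs. Our counting bound is a variant of the edge count for acquaintance time [12].

Waves and side gates come from Klaver et al. [6] and Dreier et al. [7], building on the parity encoding of [13]. For $p$ overlapping QAOA layers, [7] reports CNOT depth $3n(1+1/p)$ per layer on the grid. It also reports $\frac32n(1+1/p)$ on a $2\times n/2$ ladder, which does not embed in a square device.

Xu, Liu and Li [8] give the previous best bound for a single layer on the grid, $2n+O(\sqrt n)$. They also use ancillas as zero entries to shorten decoding, as our zero centers do. Maslov [14] studies shallow Clifford and CZ circuits on square lattices, whereas our angles are arbitrary. The covering in Section 3.2 uses standard difference-family methods [10].

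## 7 Conclusion

An efficient local pattern is enough to obtain a complete QAOA schedule with the same leading constant. This lowers the routed depth on the grid, Sycamore, hexagon and heavy-hex architectures, and it brings the ancilla-free CNOT depth on the square lattice below $2n$. When at least a quarter of the physical qubits are ancillas, the depth of parity circuits on that lattice is determined asymptotically. The exact ancilla-free constants remain open in both models.
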